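# Fluctuations of an epidemic started by a single case: a central limit theorem for the whole outbreak, and a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stochastic Kermack–McKendrick epidemic with infection-age dependent infectivity, started by one infective in a population of size $N$. A major outbreak is known to follow a deterministic curve after a random delay. We determine the fluctuations around this curve, uniformly over the whole time axis. Let $\alpha$ be the Malthusian parameter and $\rho$ the largest real part of the other roots of the Euler–Lotka equation. If $\rho<\alpha/2$, a functional central limit theorem holds at scale $N^{-1/2}$. If $\rho=\alpha/2$, one holds with a logarithmic correction. If $\rho>\alpha/2$, the fluctuations have the larger order $N^{\rho/\alpha-1}$, up to a logarithmic factor for multiple roots. They then oscillate with $\log N$ and are determined by the first infections. In all cases, removing a finite-dimensional random correction leaves a Gaussian remainder.

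## 1. Introduction

### Previous results

*Macroscopic initial conditions.* Forien, Pang and Pardoux [10] proved the law of large numbers for the epidemic with random infectivity profiles. Pang and Pardoux proved a functional central limit theorem [18] and an SPDE limit for the infection-age distribution [19]. Zotsa-Ngoufack [21] included waning immunity. These fluctuation theorems start with a positive fraction of the population infected and hold on compact time intervals.

*One initial case.* Here the outbreak needs a time of order $\log N$ to develop. Barbour and Reinert [6] proved that, after a random time shift, it converges uniformly in probability to the Kermack–McKendrick curve. For Markov population processes, Barbour, Hamza, Kaspi and Klebaner [5] obtained an error $O(N^{-\gamma})$ for some $\gamma>0$, and observed that no universal exponent is possible. Bansaye, Erny and Méléard [4] sharpened the branching approximation for Markov invasion processes. Barbour and Röllin [7] proved a central limit theorem for the residual time shift of the gossip process. Normal approximations for the final size [2] and for the peak of the Markovian epidemic [8] are classical.

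*Branching processes.* For these linear models, the threshold $\alpha/2$ is well understood [1, 14, 13, 15].

### What is new

To my knowledge, neither the size nor the law of the fluctuations of the general epidemic curve started from one case was known. This paper determines both.

* Theorem 1 gives the fluctuations of all compartments, and of the infection-age distribution against test functions, over the entire outbreak. There are three regimes.
* Theorem 2 gives a Gaussian limit in every regime, after centring at a solution of the deterministic equation with finitely many random parameters.
* Corollary 3 gives the exact rate of convergence in the Barbour–Reinert theorem, and the fluctuations of the peak.
* Proposition 4 shows that all three regimes occur. In particular, the $\sqrt N$ scaling of [18, 19] fails for any fixed infectivity shape with a positive minimal latent period, once $R_0$ is large.

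The proof writes the epidemic as an exact nonlinear function of a linear response to martingale noise. We expand this function in $L^2(e^{-\alpha u}du)$. In that space, the noise accumulated during the whole growth phase has size $N^{-1/2}$ up to logarithms. The threshold $\alpha/2$ and the expansion by residues come from branching process theory, particularly [13]. The construction by labels follows [3, 6], and the chaining argument adapts Ossiander's truncation [17].

## 2. Model and results

We write $*$ for convolution on $\mathbb R$, $\hat h(z)=\int_0^\infty e^{-zt}h(t)\,dt$, $e_\lambda(u)=e^{\lambda u}$ and $\mathbf 1=1_{[0,\infty)}$. The constants $C,\delta>0$ may change from line to line.

### 2.1 The model

Each infective has a random history $\omega$. A *characteristic* is a measurable function $\varphi(t)=\varphi(\omega,t)$, right-continuous in $t$ and zero for $t<0$, whose total variation $V_\varphi$ satisfies
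$$E V_\varphi^2+E\int t\,|d\varphi|(t)<\infty .$$
Put $\bar\varphi=E\varphi$. Let $\xi(t)$ be the number of infectious contacts made by infection age $t$. Our only assumption is:

**(H)** $\xi$ is a characteristic, $\bar\xi(t)=\int_0^t\beta$ with $\beta$ bounded, and $R_0=\int_0^\infty\beta>1$.

Each contact goes to a uniformly chosen individual, who is infected if still susceptible. The infection mechanism of [10, 18, 19] is the *Cox case*. There $\xi$ is conditionally Poisson, with a uniformly bounded random intensity that vanishes after the infectious period $\eta$. In that case (H) holds if $R_0>1$ and $E\eta^2<\infty$.

We use the following construction. Take i.i.d. histories $\omega_1,\omega_2,\dots$, the same for every $N$, and give $\omega_k$ to the $k$th person infected. Independently, take i.i.d. uniform labels in $\{1,\dots,N\}$, one for each successive contact. The introduction at time $0$ counts as the first contact. Let $K_N(j)$ be the number of distinct labels among the first $j$, and let $j_k=\min\{j:K_N(j)=k\}$.

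The $k$th infection time $\tau_k$ is the $j_k$th smallest point of
$$\delta_0+\sum_{l<k}d\xi_l(\cdot-\tau_l),$$
or $\infty$ if there is no such point. Set
$$Z_N^\varphi(t)=\sum_{k:\,\tau_k<\infty}\varphi_k(t-\tau_k),\qquad A_N=Z_N^{\mathbf 1},\qquad Z_N=\mathbf 1+Z_N^\xi .$$
Thus $A_N$ counts infections, $Z_N$ counts contacts, and $A_N=K_N(Z_N)$. The choice $\varphi=1_{[0,\eta)}$ gives the prevalence. The choice $\varphi=\psi1_{[0,\eta)}$, with $\psi\in C_c^1$, gives the infection-age measure of [19] tested against $\psi$.

Taking $j_k=k$ defines a Crump–Mode–Jagers branching process $Z_\infty=A_\infty$, with birth times $\tau_k^\infty$. Let $\mathcal S$ be its survival event.

### 2.2 Deterministic objects

A *root* is a solution of $\hat\beta(\lambda)=1$ with $\operatorname{Re}\lambda>0$. There is exactly one real root $\alpha$. Let $\rho<\alpha$ be the largest real part of the other roots, with $\rho=0$ if there are none. For a root of multiplicity $m$, put $c_\lambda=-m/\hat\beta^{(m)}(\lambda)$. If the line $\operatorname{Re}z=s$ contains roots, let $m(s)$ be their largest multiplicity and $\Lambda(s)$ the set of those with that multiplicity.

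Let $r=\sum_{n\ge1}\beta^{*n}$. For $t\in\mathbb R$, let $p_+(t)$ and $p_0(t)$ be the sums of the residues of $e^{zt}/(1-\hat\beta(z))$ over the roots with $\operatorname{Re}z>\alpha/2$ and $\operatorname{Re}z=\alpha/2$ respectively. Put
$$\Gamma=r-p_+-p_0\mathbf 1 .$$

Let $g(x)=1-e^{-x}$ for $x\ge0$, extended by $g(x)=x$ for $x<0$, and let $q(x)=x-g(x)$. The Kermack–McKendrick equation is
$$x=\beta*g(x)\quad\text{on }\mathbb R. \tag{1}$$
Let $X$ be its increasing solution with $X(u)=e^{\alpha u}+O(e^{2\alpha u})$ as $u\to-\infty$ (see [9] and Lemma 7). The epidemic curve is $a=g(X)$, and we put $a^\varphi=a*d\bar\varphi$.

Define $x=\Phi(L)$ and $y=\mathcal Dh$ as the solutions, constructed in Lemma 6, of
$$x+r*q(x)=L,\qquad y+r*(ay)=h. \tag{2}$$
Since $r-\beta*r=\beta$, they satisfy
$$x=\beta*g(x)+(L-\beta*L),\qquad y=\beta*(e^{-X}y)+(h-\beta*h). \tag{3}$$
Hence, for each root $\lambda$, the function $\mathcal De_\lambda$ solves the linearisation of (1) at $X$. Put
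$$H_\lambda^\varphi=(e^{-X}\mathcal De_\lambda)*d\bar\varphi .$$

### 2.3 Random objects

Let
$$F_N=Z_N-N\beta*g(Z_N/N),\qquad F_\infty=Z_\infty-\beta*Z_\infty .$$
We shall see that $\hat F_\infty$ is analytic in $\operatorname{Re}z>\alpha/2$, and that $W=c_\alpha\hat F_\infty(\alpha)$ is the usual limit of $e^{-\alpha t}Z_\infty(t)$ [16]. On $\mathcal S$, define
$$t_N=\frac{\log N}{\alpha},\qquad T_N=\frac{\log (N/W)}{\alpha},\qquad \Xi_\lambda=c_\lambda\hat F_\infty(\lambda)W^{-\lambda/\alpha}\quad(\operatorname{Re}\lambda>\alpha/2).$$

Let $\mathsf M^\varphi$ be jointly Gaussian centred processes with
$$E\,\mathsf M^\varphi(u)\mathsf M^\psi(v)=\int_{\mathbb R}\operatorname{Cov}\big(\varphi(u-s),\psi(v-s)\big)\,da(s).$$
Let $B(x)=e^{-x}\mathsf w(e^x-1-x)$, where $\mathsf w$ is an independent Brownian motion, and let $\mathsf f=\mathsf M^\xi+\beta*(B\circ X)$.

We define a scale $\varepsilon_N^\circ$ and centred Gaussian processes $G^\varphi$ in two cases.

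**Case A: no root has real part $\alpha/2$.** Put $\varepsilon_N^\circ=N^{-1/2}$ and
$$Y=\mathcal D(\mathsf f+\Gamma*\mathsf f),\qquad G^\varphi=(e^{-X}Y+B\circ X)*d\bar\varphi+\mathsf M^\varphi .$$
The process $Y$ solves the stochastic Volterra equation $Y=\beta*(e^{-X}Y)+\mathsf f$ on the whole line.

**Case B: some root has real part $\alpha/2$.** With $m=m(\alpha/2)$, put
$$\varepsilon_N^\circ=N^{-1/2}t_N^{m-1/2},\qquad G^\varphi=\sum_{\lambda\in\Lambda(\alpha/2)}\zeta_\lambda H_\lambda^\varphi .$$
Here $\zeta_{\bar\lambda}=\overline{\zeta_\lambda}$, and the $\zeta_\lambda$ with $\operatorname{Im}\lambda>0$ are independent rotation-invariant complex Gaussian variables with
$$E|\zeta_\lambda|^2=\frac{\alpha|c_\lambda|^2\,E|\chi(\lambda)|^2}{2m-1},\qquad \chi(\lambda)=\int_0^\infty e^{-\lambda t}(\xi-\bar\xi)(t)\,dt .$$

### 2.4 Main results

Fix $\theta\in(0,a(\infty))$. Let $a(u_\theta)=\theta$ and $\sigma_N=\inf\{t:A_N(t)\ge\theta N\}$. We align the random and deterministic curves at this observable time:
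$$\Delta_N^\varphi(u)=N^{-1}Z_N^\varphi(\sigma_N-u_\theta+u)-a^\varphi(u),\qquad u\in\mathbb R .$$
For a family $H=(H^\varphi)$ of functions, put
$$(\Pi H)^\varphi=H^\varphi-\frac{H^{\mathbf 1}(u_\theta)}{a'(u_\theta)}\,(a^\varphi)' .$$

All limits below are under $P(\cdot\mid\mathcal S)$. They hold **in the supremum norm on $\mathbb R$**, jointly for any finite set of characteristics. Weak convergence is in the sense of [20]. By Lemma 10(a) and Proposition 13, $P(\mathcal S\,\triangle\,\{\sigma_N<\infty\})\to0$, so we are conditioning on a major outbreak.

**Theorem 1 (phase transition).** *Assume (H).*

1. *If $\rho<\alpha/2$, put $\varepsilon_N=N^{-1/2}$. Then $\varepsilon_N^{-1}\Delta_N^\varphi\Rightarrow(\Pi G)^\varphi$, with $G$ as in Case A.*
2. *If $\rho=\alpha/2$, put $\varepsilon_N=N^{-1/2}t_N^{m(\rho)-1/2}$. Then $\varepsilon_N^{-1}\Delta_N^\varphi\Rightarrow(\Pi G)^\varphi$, with $G$ as in Case B.*
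3. *If $\rho>\alpha/2$, put $\varepsilon_N=N^{\rho/\alpha-1}t_N^{m(\rho)-1}$. Then*
$$\varepsilon_N^{-1}\Delta_N^\varphi-\sum_{\lambda\in\Lambda(\rho)}N^{i\operatorname{Im}\lambda/\alpha}\,\Xi_\lambda\,(\Pi H_\lambda)^\varphi\longrightarrow0\quad\text{in probability}.$$
*Each $\Xi_\lambda$ is almost surely nonzero on $\mathcal S$. In the Cox case its law has no atoms.*

The last assertion shows that the leading term in regime 3 is a random fluctuation and not a deterministic bias.

For the second theorem, put
$$P_N(t)=\frac1N\sum_{\operatorname{Re}\lambda>\alpha/2}\operatorname*{Res}_{z=\lambda}\frac{e^{zt}\hat F_N(z)}{1-\hat\beta(z)},\qquad x_N^\circ=\Phi(P_N).$$
The function $P_N$ lies in a fixed finite-dimensional space of exponential polynomials, and $P_N=\beta*P_N$. By (3), $x_N^\circ$ is an exact solution of (1).

**Theorem 2 (Gaussian remainder).** *Under (H), for every value of $\rho$,*
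$$\frac1{\varepsilon_N^\circ}\Big(N^{-1}Z_N^\varphi-g(x_N^\circ)*d\bar\varphi\Big)(T_N+\cdot)\Rightarrow G^\varphi .$$

**Corollary 3.**

(a) *Let $d_N=\inf_{T}\|N^{-1}A_N(T+\cdot)-a\|_\infty$. Then $d_N=O_P(\varepsilon_N)$ and $\varepsilon_N=O_P(d_N)$. For the lower bound in regime 2, assume that $E|\chi(\lambda)|^2>0$ for some $\lambda\in\Lambda(\alpha/2)$. This always holds in the Cox case.*

(b) *Let $\varphi=1_{[0,\eta)}$ with $E\eta<\infty$, and suppose $a^\varphi$ has a unique maximiser $u_*$. Then the peak prevalence satisfies*
$$N^{-1}\sup_tZ_N^\varphi(t)=a^\varphi(u_*)+\Delta_N^\varphi(u_*)+o_P(\varepsilon_N).$$
*In regime 1, its error multiplied by $\sqrt N$ converges in law to $G^\varphi(u_*)$.*

The proof also shows that $H_\lambda^{\mathbf 1}(+\infty)=0$. This explains why the classical final-size theorem sees no phase transition.

**Proposition 4 (which regime occurs).**

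(a) *If $\beta$ is nonincreasing, as for constant infectivity with an arbitrary infectious period, regime 1 holds.*

(b) *Let $\beta/R_0$ be a Gamma density of shape $k\ge1$. For $k\le6$, regime 1 holds. For $k>6$, regime 1, 2 or 3 holds according as $R_0$ is less than, equal to or greater than*
$$R_c(k)=\big(2\cos(2\pi/k)-1\big)^{-k}.$$

(c) *If $\beta/R_0$ is a fixed density whose support is bounded away from $0$, then $\rho/\alpha\to1$ as $R_0\to\infty$.*

For example, $R_c(25)\approx5.1$. With $k=25$ and $R_0=15$, the fluctuations have order about $N^{-0.31}$.

## 3. Deterministic analysis

**Lemma 5.** *Every half-plane $\operatorname{Re}z\ge\gamma>0$ contains finitely many roots. The root $\alpha$ is simple, and all others have smaller real part. There is $\kappa\in(0,\alpha/2)$ with*
$$|\Gamma(t)|\le Ce^{\alpha t/2-\kappa|t|},\qquad t\in\mathbb R.$$
*In particular, $0\le r(t)\le Ce^{\alpha t}$ and $e^{-\alpha t}r(t)\to c_\alpha$ as $t\to\infty$.*

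*Proof.* By the Riemann–Lebesgue lemma, $\hat\beta(z)\to0$ as $|z|\to\infty$ in $\operatorname{Re}z\ge0$. Analyticity gives the first claim. The second follows from $\hat\beta'(\alpha)<0$ and from $|\hat\beta(z)|<\hat\beta(\operatorname{Re}z)$ for nonreal $z$.

Choose $\gamma\in(0,\alpha/2)$ with no root in $\gamma\le\operatorname{Re}z<\alpha/2$. The continuous function $r-\beta=\beta*r$ has Laplace transform $\hat\beta^2/(1-\hat\beta)$ for $\operatorname{Re}z>\alpha$. By Plancherel's theorem, this function is integrable on the lines $\operatorname{Re}z=2\alpha$ and $\operatorname{Re}z=\gamma$. It differs from $1/(1-\hat\beta)$ by an analytic function. Moving the inversion contour from the first line to the second gives $r-\beta=p_++p_0+O(e^{\gamma t})$ for $t\ge0$. For $t<0$ we have $\Gamma=-p_+$. ∎

Let $\mathcal B$ be the space of functions that are bounded and integrable on every half-line $(-\infty,v]$. Let $\mathcal H\subset\mathcal B$ consist of those with
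$$\|h\|_v^2:=\int_{-\infty}^ve^{-\alpha u}|h(u)|^2du<\infty\quad\text{for all }v\in\mathbb R.$$
Note that $\int_{-\infty}^v|h|\le C_v\|h\|_v$. We will repeatedly use
$$e^{-\alpha u}|r*h(u)|\le C\int_{-\infty}^ue^{-\alpha s}|h(s)|\,ds. \tag{4}$$
We also use that $0\le q(x)\le(x^+)^2/2$, that $0\le q'(x)\le x^+$, and that $g'$ is $1$-Lipschitz.

**Lemma 6.** *For real $L\in\mathcal H$, the first equation in (2) has a unique solution in $\mathcal H$. The map $\Phi$ commutes with translations. If $0\le a\le e_\alpha$ and $h\in\mathcal B$, the second equation has a unique solution in $\mathcal B$, and*
$$|\mathcal Dh-h|(u)\le C_ve^{\alpha u}\int_{-\infty}^u|h|,\qquad u\le v. \tag{5}$$

*Proof.* Put $w=L-x$, so that the equation reads $w=r*q(L-w)$. By (4), any solution has $w\ge0$, with $e^{-\alpha u}w(u)$ bounded on left half-lines. The map $w\mapsto r*q(L-w)$ preserves this class, because $q(L-w)\le L^2/2$. Moreover
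$$|q(L-w_1)-q(L-w_2)|\le|L|\,|w_1-w_2|.$$
By (4), the $n$th iterate of the map has Lipschitz constant at most $(C\int_{-\infty}^v|L|)^n/n!$ for the norm $\sup_{u\le v}e^{-\alpha u}|w(u)|$. This gives existence and uniqueness, and hence translation invariance.

The same iteration applies to $w=h-y$, which solves $w=r*(a(h-w))$. Gronwall's lemma gives (5). ∎

**Lemma 7.** *Equation (1) has a nonnegative nondecreasing solution $X$ with $0\le e_\alpha-X\le Ce_{2\alpha}$, and $X=\Phi(e_\alpha)$. We have $R_0e^{-X(\infty)}<1$. The derivative $a'$ is positive, bounded and uniformly continuous, and $a'\le Ce_\alpha$.*

*Proof.* Let $X_0=e_\alpha$ and $X_{n+1}=\beta*g(X_n)$. These functions are nonnegative and nondecreasing in $u$, and they decrease with $n$. We have
$$e_\alpha-X_{n+1}=\beta*\big(e_\alpha-X_n+q(X_n)\big).$$
Since $\hat\beta(2\alpha)<1$, induction gives $e_\alpha-X_n\le Ce_{2\alpha}$. Let $X=\lim X_n$.

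The function $h=X+r*q(X)-e_\alpha$ satisfies $h=\beta*h$ and $|h|\le Ce_{2\alpha}$. Iterating gives $h=0$, so $X=\Phi(e_\alpha)$. The limit $X(\infty)$ is a positive solution of $x=R_0g(x)$, so strict concavity gives $R_0e^{-X(\infty)}<1$.

Since $X=\bar\xi*da$, the function $X$ is Lipschitz with $X'\le\|\beta\|_\infty a$. Then $X'=\beta*a'$ is uniformly continuous, and so is $a'=e^{-X}X'$.

If $X'(u)=0$, then $X'(u-s)=0$ for every $s$ in the additive semigroup generated by the support of $\beta(t)dt$. This semigroup contains an interval, because $\beta*\beta$ is continuous, and so it contains a half-line. Then $X$ would be constant near $-\infty$, a contradiction. ∎

Fix $U\in\mathbb R$ and $\delta_0>0$ such that $\vartheta:=R_0e^{-X(U)+\delta_0}<1$. Define
$$[h]=\sup_{u\le U}|h(u)|+\int_{-\infty}^U|h|+\|h-\beta*h\|_\infty,\qquad [\![h]\!]=[h]+\|h\|_U .$$
Throughout, $\|\cdot\|_\infty$ is the supremum norm on $\mathbb R$.

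**Proposition 8.** *We have $\|\mathcal Dh\|_\infty\le C[h]$ for $h\in\mathcal B$. If $L_1,L_2\in\mathcal H$ satisfy $[\![L_i-e_\alpha]\!]\le\epsilon$, with $\epsilon$ small enough, then*
$$\|\Phi(L_1)-\Phi(L_2)\|_\infty\le C[\![L_1-L_2]\!], \tag{6}$$
$$\|\Phi(L_1)-\Phi(L_2)-\mathcal D(L_1-L_2)\|_\infty\le C\epsilon\,[\![L_1-L_2]\!]. \tag{7}$$

*Proof.* Suppose $y$ is bounded on $(-\infty,v]$ and $y=\beta*(cy)+f$, where $|c|\le1$ everywhere and $|c|\le\vartheta/R_0$ on $(U,v]$. Splitting the convolution at $U$ gives
$$\sup_{(U,v]}|y|\le\frac{R_0\sup_{(-\infty,U]}|y|+\|f\|_\infty}{1-\vartheta}. \tag{8}$$
Together with (3) and (5), this proves the bound on $\mathcal D$.

Let $x_i=\Phi(L_i)$ and $w_i=L_i-x_i\ge0$. Then
$$|q(x_1)-q(x_2)|\le(|L_1|+|L_2|)\big(|L_1-L_2|+|w_1-w_2|\big).$$
By (4), the Cauchy–Schwarz inequality and Gronwall's lemma, $|w_1-w_2|(u)\le Ce^{\alpha u}\|L_1-L_2\|_U$ for $u\le U$. Hence
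$$\|x_1-x_2\|_U+\sup_{u\le U}|x_1-x_2|\le C[\![L_1-L_2]\!]. \tag{9}$$
The same holds with $(L_2,x_2)$ replaced by $(e_\alpha,X)$.

Next we show that $x_i\ge X(U)-\delta_0$ on $[U,\infty)$. Let $f_i=L_i-\beta*L_i$, so that $\|f_i\|_\infty\le\epsilon$. By (3), the function $x_i-f_i-X$ is continuous. By (9), it is $O(\epsilon)$ at $U$. Suppose its modulus first reaches $\delta_0/2$ at some $v>U$. Then $x_i\ge X(U)-\delta_0$ on $[U,v]$. So (8) applies to $y=x_i-X$, with $c$ a difference quotient of $g$. It gives $|x_i-X|\le C\epsilon$ on $[U,v]$, a contradiction for small $\epsilon$.

Therefore (8) applies to $x_1-x_2$ for every $v$, and (6) follows.

Finally, put $j=g(x_1)-g(x_2)-e^{-X}(x_1-x_2)$. Then
$$|j|\le(|x_1-X|+|x_2-X|)\,|x_1-x_2|,\qquad q(x_1)-q(x_2)=a(x_1-x_2)-j .$$
By (2), $x_1-x_2-\mathcal D(L_1-L_2)=\mathcal D(r*j)$. By (4),
$$[r*j]\le C\int_{-\infty}^Ue^{-\alpha s}|j(s)|\,ds+R_0\|j\|_\infty .$$
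By the Cauchy–Schwarz inequality, (9) and (6), the right side is at most $C\epsilon[\![L_1-L_2]\!]$. ∎

## 4. The noise and the early epidemic

Let $\mathcal F_k$ be generated by all the labels and by $\omega_1,\dots,\omega_k$. Then $\tau_k$ is $\mathcal F_{k-1}$-measurable. So for each fixed $t$,
$$M_N^\varphi(t)=\sum_k(\varphi_k-\bar\varphi)(t-\tau_k)$$
is a sum of martingale differences in $k$, and
$$E\,M_N^\varphi(t)^2\le EV_\varphi^2\cdot EA_N(t). \tag{10}$$
Put $D_N^*(j)=K_N(j)-Ng(j/N)$ and $D_N(t)=D_N^*(Z_N(t))$. The following identities are exact:
$$Z_N^\varphi=A_N*d\bar\varphi+M_N^\varphi,\qquad A_N=Ng(Z_N/N)+D_N,\qquad F_N=\mathbf 1+M_N^\xi+\beta*D_N. \tag{11}$$
Similarly, $F_\infty=\mathbf 1+M_\infty^\xi$.

**Lemma 9.** *We have $E\max_{j\le n}D_N^*(j)^2\le C\min(n^2/N,N)$. Moreover, $N^{-1/2}D_N^*(\lfloor N\cdot\rfloor)\Rightarrow B$ locally uniformly.*

*Proof.* This is a classical occupancy calculation. First, $|EK_N(j)-Ng(j/N)|\le C\min(j/N,1)$. The centred variables $k_j=K_N(j)-EK_N(j)$ satisfy
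$$k_{j+1}=(1-1/N)k_j+\epsilon_{j+1}.$$
Here the $\epsilon_{j+1}$ are martingale differences bounded by $1$, with conditional variance $(K_N(j)/N)(1-K_N(j)/N)$. Thus $E\epsilon_{j+1}^2\le\min(j/N,e^{-j/N})$. Summation by parts gives $|k_j|\le2\max_{l\le j}|\epsilon_1+\dots+\epsilon_l|$, and Doob's inequality proves the bound.

The martingale $N^{-1/2}(1-1/N)^{-j}k_j$ has uniformly small jumps for $j\le Nx$. By the bound just proved, its predictable variation at $\lfloor Nx\rfloor$ tends to $\int_0^x(e^y-1)\,dy=e^x-1-x$. The martingale functional central limit theorem [12] finishes the proof. ∎

**Lemma 10.** *For $t\ge0$:*

(a) *$A_N\le Z_N\le Z_\infty$, $\ EZ_\infty(t)^2\le Ce^{2\alpha t}$, and $e^{-\alpha t}Z_\infty(t)\to W$ in $L^2$;*

(b) *$ED_N(t)^2\le C\min(e^{2\alpha t}/N,N)$, and $EF_N(t)^2\le C\min(e^{\alpha t},N)$, the latter also for $N=\infty$;*

(c) *$E(Z_\infty-A_N)(t)\le Ce^{2\alpha t}/N$.*

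*Proof.* Since $j_k\ge k$, induction gives $\tau_k\ge\tau_k^\infty$, and so $Z_N\le Z_\infty$. Summing over generations gives $EZ_\infty(t)=1+\int_0^tr\le Ce^{\alpha t}$. By (10), $EF_\infty(t)^2\le Ce^{\alpha t}$. In particular, $\hat F_\infty$ is a.s. analytic in $\operatorname{Re}z>\alpha/2$. The rest of (a) follows from $Z_\infty=F_\infty+r*F_\infty$ and Lemma 5.

The labels are independent of $Z_\infty$, so Lemma 9 applies with $n=Z_\infty(t)$. With (10) and (11), this proves (b).

For (c), the function $d=E(Z_\infty-A_N)$ satisfies $d=\beta*d+E(Z_N-A_N)$. The sequence $j-K_N(j)$ is nondecreasing and has mean at most $j^2/(2N)$. Therefore $E(Z_N-A_N)(t)\le Ce^{2\alpha t}/N$. Solving the renewal equation gives (c). ∎

**Lemma 11.**

(a) *If $\operatorname{Re}z>\alpha/2$, then $\hat F_\infty(z)\ne0$ a.s. on $\mathcal S$. In particular, $W>0$ a.s. on $\mathcal S$.*

(b) *On each compact subset of $\operatorname{Re}z>\alpha/2$, we have $\sup|\hat F_N-\hat F_\infty|=O_P(N^{-\delta})$.*

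(c) *With $n=\lfloor N^{1/3}\rfloor$, there is an $\mathcal F_n$-measurable $T_N'$ such that $T_N'-T_N=O_P(N^{-1/8})$ on $\mathcal S$.*

*Proof.* (a) We have $E\hat F_\infty(z)=1/z\neq0$, so we may assume that $\hat F_\infty(z)$ is not constant. Its atoms then have mass at most some $p<1$.

Condition on $\omega_1,\dots,\omega_k$, with $\tau_{k+1}^\infty<\infty$. Individual $k+1$ and its descendants contribute $e^{-z\tau_{k+1}^\infty}(F'-1/z)$ to $\hat F_\infty(z)$. Here $F'$ is a copy of $\hat F_\infty(z)$, independent of the other contributions. Hence
$$P(\hat F_\infty(z)=0\mid\omega_1,\dots,\omega_k)\le p\quad\text{on }\mathcal S .$$
Let $k\to\infty$ and apply Lévy's zero–one law.

(b) Let $s_N=t_N/4$. Since $Z_\infty(s_N)=O_P(N^{1/4})$, the first $Z_\infty(s_N)$ labels are distinct with probability tending to one. In that case $Z_N=Z_\infty$ on $[0,s_N]$, and on this interval
$$|F_N-F_\infty|=N\beta*q(Z_\infty/N)\le R_0Z_\infty(s_N)^2/N=O_P(N^{-1/2}).$$
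For $\gamma>\alpha/2$, Lemma 10(b) shows that $\int_{s_N}^\infty e^{-\gamma t}(|F_N|+|F_\infty|)\,dt$ has mean $O(e^{-(\gamma-\alpha/2)s_N})$.

(c) Let
$$W'=c_\alpha\int_0^{s_N\wedge\tau_{n+1}^\infty}e^{-\alpha t}F_\infty(t)\,dt .$$
This variable is $\mathcal F_n$-measurable. Since $P(\tau_{n+1}^\infty\le s_N)\to0$, we have $W'-W=O_P(N^{-1/8})$. Take $T_N'=\alpha^{-1}\log(N/W')$ if $W'>0$, and $T_N'=t_N$ otherwise. ∎

## 5. Uniform control of the noise

By the Jordan decomposition, it suffices in this section to treat nondecreasing $\varphi$. Write $V=V_\varphi$. For $J\subset[0,\infty)$, let $M_J$ be the process $M_N^{\varphi1_{\{V\in J\}}}$, and let
$$C_J=A_N*d\,E[\varphi1_{\{V\in J\}}].$$
Both $C_J$ and $M_J+C_J$ are nondecreasing. So for $s\le t\le s'$,
$$|M_J(t)-M_J(s)|\le|M_J(s')-M_J(s)|+C_J(s')-C_J(s). \tag{12}$$
For every fixed $c>0$, the assumption $EV^2<\infty$ gives
$$E\|M_{(c\sqrt N,\infty)}\|_\infty\le2N\,E[V;V>c\sqrt N]=o(\sqrt N). \tag{13}$$

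We use Freedman's inequality [11]. If $M$ is a sum of martingale differences bounded by $b$, with predictable variation $\langle M\rangle$, then
$$P(|M|\ge x,\ \langle M\rangle\le v)\le2\exp\Big(-\frac{x^2}{2v+2bx}\Big). \tag{14}$$

Let $h_N=N^{-3}$ and $\mathcal G_N=\{\pm\infty\}\cup(h_N\mathbb Z\cap[-h_N,N^2])$. This grid has $O(N^5)$ points.

**Lemma 12.** *The increments of $C_J$ between neighbouring points of $\mathcal G_N$ are $o_P(\sqrt N)$, uniformly over the cells and over $J$. Moreover, $\|M_N^\varphi\|_\infty=O_P(\sqrt N\log N)$.*

*Proof.* Given $\mathcal F_{k-1}$, infective $k$ makes on average at most $2h_N\|\beta\|_\infty$ contacts within distance $h_N$ of any given contact of an earlier infective. So the expected number of pairs of contacts by different infectives within distance $h_N$ is $O(N^2h_N)=o(1)$. With probability tending to one, therefore,
$$\sup_t\big(A_N(t+h_N)-A_N(t)\big)\le1+\max_{k\le N}\xi_k(\infty).$$
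The right side is $o_P(\sqrt N)$, because $E\xi(\infty)^2<\infty$. This handles the bounded cells.

All finite $\tau_k$ are at most $\sum_{l\le N}\int t\,d\xi_l(t)=O_P(N)$. Also $\bar\varphi(\infty)-\bar\varphi(t)\le C/t$. So the increment over $[N^2,\infty]$ is $O_P(1/N)$. The increment over $[-\infty,-h_N]$ is zero.

For the last claim, apply (14) to $M_{[0,\sqrt N]}$ at each grid point, with $v=NEV^2$, $b=\sqrt N$ and $x=C\sqrt N\log N$. Then use (12) and (13). ∎

From now on we work on $\mathcal S$ and write $\tilde h=h(T_N+\cdot)$.

Let $x_N=Z_N/N$ and $f_N=F_N/N$. By definition, $x_N=\beta*g(x_N)+f_N$, and both functions vanish for $t<0$. Solving the linear part of this equation gives $x_N+r*q(x_N)=f_N+r*f_N$. Since $P_N=p_+*f_N$, we obtain the exact representation
$$x_N=\Phi(P_N+Q_N),\qquad Q_N=f_N+\Gamma*f_N+(p_0\mathbf 1)*f_N,\qquad Q_N-\beta*Q_N=f_N. \tag{15}$$

**Proposition 13.** *We have*
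$$\|\tilde x_N-X\|_\infty+\|N^{-1}\tilde A_N-a\|_\infty=O_P(N^{-\delta}). \tag{16}$$
*Moreover, uniformly on $\mathbb R$,*
$$N^{-1}\tilde Z_N^\varphi-g(\tilde x_N^\circ)*d\bar\varphi=\big(e^{-X}\mathcal D\tilde Q_N+N^{-1}\tilde D_N\big)*d\bar\varphi+N^{-1}\tilde M_N^\varphi+o_P(N^{-1/2}). \tag{17}$$

*Proof.* The term of $\tilde P_N$ belonging to $\alpha$ is $(c_\alpha\hat F_N(\alpha)/W)e_\alpha$. By Lemma 11(b) and Cauchy's estimates, every other term is a multiple of some $u^je^{\lambda u}$, with coefficient $O_P(N^{\operatorname{Re}\lambda/\alpha-1}t_N^C)$. Hence
$$[\![\tilde P_N-e_\alpha]\!]=O_P(N^{-\delta}). \tag{18}$$

We claim that
$$[\![\tilde Q_N]\!]=O_P(N^{-1/2}t_N^C). \tag{19}$$
By Lemmas 9 and 12, $\|f_N\|_\infty=O_P(N^{-1/2}\log N)$. The difference $T_N-t_N$ is finite and does not depend on $N$. So it suffices to bound the supremum over $(-\infty,v]$ and the norm $\|\cdot\|_v$ of $Q_N(t_N+\cdot)$, for each fixed $v$.

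Put $\Theta_N=\int_0^\infty e^{-\alpha s/2}|F_N(s)|\,ds$. Lemma 10(b) gives
$$E\Theta_N\le Ct_N,\qquad E\|f_N(t_N+\cdot)\|_v^2\le C_vt_N/N .$$
By Lemma 5, for $t\le t_N+v$,
$$|Q_N-f_N|(t)\le C_vN^{-1}t_N^C\,\Theta_N\,e^{\alpha t/2}\min(1,e^{\kappa t}).$$
These bounds prove (19).

Now (6) shows that $\tilde x_N$ and $\tilde x_N^\circ$ are within $O_P(N^{-\delta})$ of $X$. Since $\|D_N\|_\infty=O_P(\sqrt N)$, we get (16). By (7), (18) and (19),
$$\tilde x_N-\tilde x_N^\circ=\mathcal D\tilde Q_N+o_P(N^{-1/2}).$$
Inserting this in (11) and expanding $g$ to first order gives (17). ∎

The next two central limit arguments use the following remark.

**Conditioning remark.** Let $n=n_N\to\infty$. Consider a vector-valued martingale difference array for $(\mathcal F_k)$, indexed by $k>n$. Suppose that, in probability on $\mathcal S$, its conditional covariances sum to a deterministic limit and the conditional Lindeberg condition holds. Then under $P(\cdot\mid\mathcal S)$ its sum has the corresponding Gaussian limit and is asymptotically independent of $\mathcal F_n$.

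Indeed, the events $\mathcal S_n=\{\tau_{n+1}^\infty<\infty\}\in\mathcal F_n$ decrease to $\mathcal S$. Take any $\mathcal F_n$-measurable events $E_N\subset\mathcal S_n$ with probabilities bounded below. Conditioning on $E_N$ preserves the martingale property and both hypotheses. The martingale central limit theorem [12] then applies under $P(\cdot\mid E_N)$.

**Proposition 14.** *Jointly for finitely many $\varphi$,*
$$N^{-1/2}(\tilde D_N,\tilde M_N^\varphi)\Rightarrow(B\circ X,\mathsf M^\varphi).$$
*The limits are continuous on $[-\infty,\infty]$ and vanish at $-\infty$.*

*Proof.* Take $n$ and $T_N'$ from Lemma 11(c). Delete the first $n$ summands from all the processes $M$ and $C_J$. This changes $M_N^\varphi$ by $O_P(n)=o_P(\sqrt N)$, and (12), (13) and the first claim of Lemma 12 remain valid. The remaining sums are martingale sums at any $\mathcal F_n$-measurable time. Since $a$ is Lipschitz, the estimate for $A_N$ in (16) also holds with the shift $T_N'$. We first use that shift.

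*Finite-dimensional distributions.* The conditional covariance of $N^{-1/2}M_N^\varphi(T_N'+u)$ and $N^{-1/2}M_N^\psi(T_N'+v)$ is
$$N^{-1}\int\operatorname{Cov}\big(\varphi(u-s),\psi(v-s)\big)\,d_sA_N(T_N'+s)+O(n/N).$$
The integrand is bounded and has at most countably many discontinuities. By (16), the integral converges to the required covariance. There are at most $N$ summands, and the $k$th is bounded by $(V_k+EV)/\sqrt N$. So the Lindeberg condition holds.

The conditioning remark gives the Gaussian limit, asymptotically independent of the labels. Lemma 9 and (16) give the joint convergence of $N^{-1/2}\tilde D_N=N^{-1/2}D_N^*(N\tilde x_N)$.

*Tightness.* Assume $EV^2>0$, and put
$$\nu(t)=E[V\varphi(t)],\qquad \Sigma_N=A_N*d\nu,\qquad \ell=a*d\nu .$$
For $\mathcal F_n$-measurable $s<t$, the predictable variation of $M_J(t)-M_J(s)$ is at most $\Sigma_N(t)-\Sigma_N(s)$. If $J\subset(b,\infty)$, then also
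$$C_J(t)-C_J(s)\le\big(\Sigma_N(t)-\Sigma_N(s)\big)/b .$$

The function $\ell$ is continuous and strictly increasing. Divide $[-\infty,\infty]$ into $2^i$ intervals with equal $\ell$-increments, and translate them by $T_N'$. Call these the cells of level $i$. Let $\pi_it$ be the left endpoint of the level-$i$ cell containing $t$, and put $b_i=\sqrt N\,2^{-i/2}$.

Choose $I$ with $2^I$ comparable to a sufficiently small positive power of $N$. By (16), with probability tending to one, the increment of $\Sigma_N$ over every cell of every level $i\le I$ is at most $C_0b_i^2$.

For fixed $i_0\geq1$, telescoping gives
$$\begin{aligned}M(t)-M(\pi_{i_0}t)={}&\big[M_{(b_{i_0},\infty)}\big]_{\pi_{i_0}t}^{t}+\big[M_{[0,b_I]}\big]_{\pi_It}^{t}\\&+\sum_{i=i_0}^{I-1}\Big(\big[M_{[0,b_i]}\big]_{\pi_it}^{\pi_{i+1}t}+\big[M_{(b_{i+1},b_i]}\big]_{\pi_{i+1}t}^{t}\Big),\end{aligned}$$
where brackets denote increments. We bound the three parts uniformly in $t$.

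The first part is $o_P(\sqrt N)$ by (13).

For the second, apply (14) to the increments from the left endpoint of each level-$I$ cell to its right endpoint and to the points of $\mathcal G_N$ inside it. With probability tending to one, all these increments are at most $Cb_I\log N=o(\sqrt N)$. By (12) and Lemma 12, the second part is $o_P(\sqrt N)$.

For the sum, consider the increments of $M_{[0,b_i]}$ and $M_{(b_{i+1},b_i]}$ over the cells of level $i+1$. Apply (14) with $v=C_0b_i^2$, $b=b_i$ and $x=C_1ib_i$. For $C_1$ large, each probability is at most $2e^{-2i}$, and there are $2^{i+2}$ increments. The increment of $C_{(b_{i+1},b_i]}$ over such a cell is at most $C_0b_{i+1}$. By (12), the sum is therefore bounded by
$$C\sqrt N\sum_{i\ge i_0}i\,2^{-i/2},$$
outside an event of probability at most $C\sum_{i\ge i_0}2^ie^{-2i}+o(1)$.

Both series tend to zero as $i_0\to\infty$. This is the finite-partition criterion for asymptotic tightness [20, Theorem 1.5.6].

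A tight Gaussian process has uniformly continuous paths for its standard deviation semimetric [20, Example 1.5.10]. Here that semimetric is at most $|\ell(u)-\ell(v)|^{1/2}$. So the limit is continuous on $[-\infty,\infty]$, and we may replace $T_N'$ by $T_N$. ∎

In particular, (11) gives
$$\sqrt N\tilde f_N\Rightarrow\mathsf f. \tag{20}$$

## 6. Proof of Theorem 2

Let $\gamma=\alpha/2-\kappa$ and
$$\|h\|_*=\|h\|_\infty+\int_{\mathbb R}e^{-\gamma u}|h(u)|\,du .$$
We first upgrade (20) to this norm. By Lemma 10(b),
$$E\int_{-\infty}^{-v}e^{-\gamma u}\sqrt N\,|f_N(t_N+u)|\,du\le Ce^{-\kappa v}.$$
The corresponding bound holds for $\mathsf f$, since $E\mathsf f(u)^2\le Ce^{\alpha u}$. Also $\mathsf f(-\infty)=0$. So the parts of $\sqrt N\tilde f_N$ and $\mathsf f$ on $(-\infty,-v)$ are small in $\|\cdot\|_*$, in probability, as $N\to\infty$ and then $v\to\infty$. On $[-v,\infty)$, this norm is dominated by a multiple of the supremum norm. Hence (20) holds in $\|\cdot\|_*$, jointly with the convergence in Proposition 14.

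Lemma 5 gives $|\Gamma(t)|\le Ce^{\gamma t}$ on all of $\mathbb R$. Therefore
$$|\Gamma*h(u)|\le Ce^{\gamma u}\|h\|_*. \tag{21}$$

### Case A

Here $p_0=0$ and $\Gamma-\beta*\Gamma=\beta$. By (21), $[h+\Gamma*h]\le C\|h\|_*$. Proposition 8 and the continuous mapping theorem give $\sqrt N\,\mathcal D\tilde Q_N\Rightarrow Y$, jointly with the noise processes. Now (17) proves the theorem.

### Case B

Write $m=m(\alpha/2)$ and $\Lambda=\Lambda(\alpha/2)$. For $\lambda\in\Lambda$, put
$$I_\lambda=\int_0^{t_N}(t_N-s)^{m-1}e^{-\lambda s}F_N(s)\,ds,\qquad \zeta_{\lambda,N}=c_\lambda N^{i\operatorname{Im}\lambda/\alpha}W^{-\lambda/\alpha}\,t_N^{1/2-m}I_\lambda .$$

*Step 1: reduction to finitely many variables.* For $t\ge0$,
$$p_0(t)=\sum_{\lambda\in\Lambda}c_\lambda t^{m-1}e^{\lambda t}+O\big((1+t)^{m-2}e^{\alpha t/2}\big),$$
and the remainder is zero if $m=1$. So for $t=t_N+u$ with $u\le v$,
$$\Big|(p_0\mathbf 1)*F_N(t)-\sum_{\lambda\in\Lambda}c_\lambda e^{\lambda t}I_\lambda\Big|\le C_ve^{\alpha t/2}\Big((1+|u|)\,t_N^{m-2}\Theta_N+t_N^{m-1}\Big|\int_t^{t_N}e^{-\alpha s/2}|F_N(s)|\,ds\Big|\Big).$$
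The last integral is at most
$$C_ve^{-\alpha u/4}\int_0^{t_N+v^+}e^{\alpha(s-t_N)/4}e^{-\alpha s/2}|F_N(s)|\,ds,$$
and this new integral has bounded mean by Lemma 10(b). Since $\Theta_N=O_P(t_N)$, the whole error is $O_P(\sqrt N\,t_N^{m-1})\,e^{\alpha u/4}$, uniformly in $u\le v$.

By (20) and (21), $\tilde f_N+\Gamma*\tilde f_N$ is $O_P(N^{-1/2})$ in both $L^1$ and $L^\infty$ of $(-\infty,U]$. Also $\tilde Q_N-\beta*\tilde Q_N=\tilde f_N$ and $e_\lambda=\beta*e_\lambda$. Hence
$$\Big[\tilde Q_N/\varepsilon_N^\circ-\sum_{\lambda\in\Lambda}\zeta_{\lambda,N}e_\lambda\Big]\to0\quad\text{in probability}.$$
In view of (17) and Propositions 8 and 14, it remains to prove that $(\zeta_{\lambda,N})\Rightarrow(\zeta_\lambda)$.

*Step 2: a martingale form.* By Lemma 10(b), the terms $\mathbf 1$ and $\beta*D_N$ of $F_N$ contribute $O_P(t_N^{m-1})$ to $I_\lambda$. With $y_k=t_N-\tau_k$, the term $M_N^\xi$ contributes
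$$\sum_{\tau_k\le t_N}e^{-\lambda\tau_k}\int_0^{y_k}(y_k-s)^{m-1}e^{-\lambda s}(\xi_k-\bar\xi)(s)\,ds .$$
The inner integral equals $y_k^{m-1}\chi_k(\lambda)$ plus a conditionally centred error bounded by $C(\xi_k(\infty)+R_0)(1+y_k)^{m-2}$.

We have $E\sum_{j\le\tau_k<j+1}e^{-\alpha\tau_k}\le C$ for every $j$. So the total error has variance at most $C\sum_{j\le t_N+1}(1+j)^{2m-4}=o(t_N^{2m-1})$. Therefore
$$t_N^{1/2-m}I_\lambda=t_N^{-1/2}\sum_{\tau_k\le t_N}(1-\tau_k/t_N)^{m-1}e^{-\lambda\tau_k}\chi_k(\lambda)+o_P(1). \tag{22}$$

*Step 3: the limit.* By Lemma 10(a) and (c),
$$t_N^{-1}\int_0^{t_N}|e^{-\alpha s}A_N(s)-W|\,ds\to0\quad\text{in }L^1 .$$
Integration by parts and the Riemann–Lebesgue lemma then give, for real $y$,
$$\frac1{t_N}\int_{[0,t_N]}\Big(1-\frac s{t_N}\Big)^{2m-2}e^{-(\alpha+iy)s}\,dA_N(s)\to\frac{\alpha W}{2m-1}1_{\{y=0\}}\quad\text{in probability}. \tag{23}$$

Take $n=\lfloor\sqrt{t_N}\rfloor$. The first $n$ terms in (22) have total variance $O(n/t_N)$, so we may delete them. The normalised sum has bounded variance. So in $\zeta_{\lambda,N}$ we may also replace $W$ by $E[W\mid\omega_1,\dots,\omega_n]$, setting the prefactor to zero when this vanishes.

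We now have a martingale array indexed by $k>n$. By (23), the summed conditional expectations of the products of its $\lambda$ and $\lambda'$ entries tend to
$$\frac{\alpha|c_\lambda|^2E|\chi(\lambda)|^2}{2m-1}\,1_{\{\lambda'=\bar\lambda\}} .$$
Each entry is a predictable weight times $\chi_k(\lambda)$, and these variables are i.i.d. and square integrable. The largest weight is $O_P(t_N^{-1/2})$, and the squared weights have sum $O_P(1)$. Hence the Lindeberg condition holds. The conditioning remark completes the proof. ∎

## 7. Proofs of the remaining results

### Proof of Theorem 1

Let
$$T_N^*=\alpha^{-1}\log\big(N/(c_\alpha\hat F_N(\alpha))\big).$$
By Lemma 11, this is defined with probability tending to one, and $T_N^*-T_N\to0$ in probability. The functions $G^\varphi$ and $H_\lambda^\varphi$ are bounded and uniformly continuous, by (3) and Propositions 8 and 14. So Theorem 2 also holds with the shift $T_N^*$. With this shift, the term of $P_N$ belonging to $\alpha$ is exactly $e_\alpha$. Define $H_N^\varphi$ by
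$$N^{-1}Z_N^\varphi(T_N^*+\cdot)=a^\varphi+\varepsilon_NH_N^\varphi. \tag{24}$$

If $\rho\le\alpha/2$, then $P_N$ has no other term. So $x_N^\circ(T_N^*+\cdot)=X$, and Theorem 2 gives $H_N\Rightarrow G$.

If $\rho>\alpha/2$, we expand the residues using Lemma 11(b). In the norm $[\![\cdot]\!]$,
$$P_N(T_N^*+\cdot)=e_\alpha+\varepsilon_N\sum_{\lambda\in\Lambda(\rho)}N^{i\operatorname{Im}\lambda/\alpha}\,\Xi_\lambda e_\lambda+o_P(\varepsilon_N).$$
Here $\varepsilon_N^\circ=o(\varepsilon_N)$. So (7) and Theorem 2 give
$$H_N^\varphi=\sum_{\lambda\in\Lambda(\rho)}N^{i\operatorname{Im}\lambda/\alpha}\,\Xi_\lambda H_\lambda^\varphi+o_P(1).$$

In every regime, $H_N^\varphi$ is bounded in probability and asymptotically uniformly equicontinuous. Hence, uniformly for bounded $y$,
$$N^{-1}A_N(T_N^*+u_\theta+\varepsilon_Ny)=\theta+\varepsilon_N\big(a'(u_\theta)y+H_N^{\mathbf 1}(u_\theta)+o_P(1)\big).$$
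Since $A_N$ is nondecreasing and $a'(u_\theta)>0$,
$$\sigma_N-u_\theta-T_N^*=-\varepsilon_NH_N^{\mathbf 1}(u_\theta)/a'(u_\theta)+o_P(\varepsilon_N).$$
The derivative $(a^\varphi)'$ is bounded and uniformly continuous. Substituting in (24) gives $\varepsilon_N^{-1}\Delta_N^\varphi=(\Pi H_N)^\varphi+o_P(1)$, uniformly on $\mathbb R$. This proves the three limits.

That $\Xi_\lambda\ne0$ is Lemma 11(a). It remains to exclude atoms in the Cox case.

Decomposing at the first generation gives $F_\infty=\mathbf 1-\bar\xi+\sum_vF_v(\cdot-\tau_v)$, where the $F_v$ are the copies of $F_\infty$ belonging to the children. Take Laplace transforms at a root $z$ with $\operatorname{Re}z>\alpha/2$, and iterate. For any generation,
$$\hat F_\infty(z)=\sum_{v\text{ in that generation}}e^{-z\tau_v}\hat F_v(z).$$
Almost surely on $\mathcal S$, some generation contains two individuals with infinite lines of descent.

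Number the children of each individual in random order. Given the parent's intensity and number of children, the parent's ages at their births are i.i.d. with a density. Fix an individual $v$, and condition on everything except the parent's age $s$ at the birth of $v$. Suppose that $v$ and another member of its generation have infinite lines of descent. Then
$$\Xi_\lambda=(b'+w'e^{-\lambda s})(b+we^{-\alpha s})^{-\lambda/\alpha},$$
where the coefficients do not depend on $s$. By Lemma 11(a), $b,w>0$ and $w'\ne0$.

This function of $s$ is real-analytic. It is not constant, as its expansion for $s\to\infty$ shows, because $\operatorname{Re}\lambda<\alpha$. So its level sets are countable. A union over the countably many $v$ finishes the proof. ∎

### Proof of Corollary 3

(a) Clearly $d_N\le\|\Delta_N^{\mathbf 1}\|_\infty$. Conversely, suppose a shift $T$ achieves a small error $d$. Since $a'(u_\theta)>0$, we have $|\sigma_N-u_\theta-T|\le Cd$. Since $a$ is Lipschitz, $\|\Delta_N^{\mathbf 1}\|_\infty\le Cd$. So it suffices to show that the norms of the leading terms in Theorem 1 are bounded away from zero in probability.

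Let $s=e^{-X(\infty)}$, so that $R_0s<1$. Suppose $y$ is bounded, $y=\beta*(e^{-X}y)+f$, and $f(\infty)$ exists. Put $y_\infty=f(\infty)/(1-R_0s)$. The equation gives
$$\limsup_{u\to\infty}|y(u)-y_\infty|\le R_0s\,\limsup_{u\to\infty}|y(u)-y_\infty|,$$
so $y(u)\to y_\infty$. In particular, $H_\lambda^{\mathbf 1}(\infty)=0$.

Since $a'(\infty)=0$, in regime 1 we obtain
$$(\Pi G)^{\mathbf 1}(\infty)=\frac{s\,\mathsf M^\xi(\infty)+B(X(\infty))}{1-R_0s}.$$
This Gaussian variable is nondegenerate. Its variance is the classical final-size variance
$$\frac{s(1-s)\big(1+s(\operatorname{Var}\xi(\infty)-R_0)\big)}{(1-R_0s)^2}.$$

In regimes 2 and 3, (5) and Lemma 7 give $(\Pi H_\lambda)^{\mathbf 1}(u)=e^{\lambda u}+O(e^{\alpha u})$ as $u\to-\infty$. These functions, for $\lambda\in\Lambda(\rho)$, are therefore linearly independent. The norm of a linear combination is at least a constant times its largest coefficient. That coefficient has modulus $\max|\zeta_\lambda|$ or $\max|\Xi_\lambda|$, which is a.s. positive.

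In the Cox case, conditioning on the intensity gives $E|\chi(\lambda)|^2\ge|\lambda|^{-2}\hat\beta(\alpha)>0$ for $\operatorname{Re}\lambda=\alpha/2$.

(b) The function $a^\varphi$ is continuous and vanishes at $\pm\infty$. So near-maximisers of $a^\varphi+\Delta_N^\varphi$ converge to $u_*$ in probability. The asymptotic equicontinuity of $\Delta_N^\varphi/\varepsilon_N$ gives the expansion. Finally, $(a^\varphi)'(u_*)=0$, so $(\Pi G)^\varphi(u_*)=G^\varphi(u_*)$. ∎

### Proof of Proposition 4

(a) Let $z=s+iy$ with $s,y>0$, and let $h(t)=e^{-st}\beta(t)$. Then
$$-\operatorname{Im}\hat\beta(z)=y^{-1}\int_{(0,\infty)}(1-\cos yt)\,(-dh)(t).$$
This is positive, because the nonnegative measure $-dh$ has a nonzero absolutely continuous part. So there are no nonreal roots.

(b) With rate parameter $b$, we have $\hat\beta(z)=R_0(1+z/b)^{-k}$. The roots are simple. They are those numbers
$$b\big(R_0^{1/k}e^{2\pi ij/k}-1\big),\qquad j\in\mathbb Z,\ |j|<k/4,$$
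that have positive real part. For $k\le4$, only $j=0$ occurs. For $k>4$, the real part for $j=\pm1$, minus $\alpha/2$, equals
$$\tfrac b2\Big(R_0^{1/k}\big(2\cos(2\pi/k)-1\big)-1\Big).$$
The claim follows.

(c) Let $t_0>0$ be the left endpoint of the support. As $R_0\to\infty$, we have $\alpha\to\infty$. The probability measures $e^{-\alpha t}\beta(t)\,dt$ concentrate at $t_0$, with exponentially small tails. Hence $\hat\beta(\alpha+z)\to e^{-zt_0}$ locally uniformly on $\mathbb C$. By Hurwitz's theorem, there is a root $\alpha+2\pi i/t_0+o(1)$. Therefore $\rho/\alpha\to1$. ∎

## References

1. K. B. Athreya, Limit theorems for multitype continuous time Markov branching processes I, II. *Z. Wahrsch. Verw. Gebiete* 12 and 13 (1969).
2. B. von Bahr and A. Martin-Löf, Threshold limit theorems for some epidemic processes. *Adv. Appl. Probab.* 12 (1980).
3. F. Ball and P. Donnelly, Strong approximations for epidemic models. *Stochastic Process. Appl.* 55 (1995).
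4. V. Bansaye, X. Erny and S. Méléard, Sharp approximation and hitting times for stochastic invasion processes. arXiv:2212.14320.
5. A. D. Barbour, K. Hamza, H. Kaspi and F. C. Klebaner, Escape from the boundary in Markov population processes. *Adv. Appl. Probab.* 47 (2015). arXiv:1312.5788.
6. A. D. Barbour and G. Reinert, Approximating the epidemic curve. *Electron. J. Probab.* 18 (2013). arXiv:1301.3288.
7. A. D. Barbour and A. Röllin, A central limit theorem for the gossip process. arXiv:1706.05483.
8. H. E. Daniels, The maximum size of a closed epidemic. *Adv. Appl. Probab.* 6 (1974).
9. O. Diekmann, Limiting behaviour in an epidemic model. *Nonlinear Anal.* 1 (1977).
10. R. Forien, G. Pang and É. Pardoux, Epidemic models with varying infectivity. *SIAM J. Appl. Math.* 81 (2021).
11. D. A. Freedman, On tail probabilities for martingales. *Ann. Probab.* 3 (1975).
12. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*. Academic Press, 1980.
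13. A. Iksanov, K. Kolesko and M. Meiners, Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes. arXiv:2109.00867.
14. S. Janson, Asymptotics of fluctuations in Crump–Mode–Jagers processes: the lattice case. *Adv. Appl. Probab.* 50A (2018).
15. K. Kolesko, A. Kołodziejska and M. Meiners, Asymptotic fluctuations in supercritical multi-type Crump–Mode–Jagers processes. arXiv:2607.22414.
16. O. Nerman, On the convergence of supercritical general (C-M-J) branching processes. *Z. Wahrsch. Verw. Gebiete* 57 (1981).
17. M. Ossiander, A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15 (1987).
18. G. Pang and É. Pardoux, Functional central limit theorems for epidemic models with varying infectivity. arXiv:2009.11861.
19. G. Pang and É. Pardoux, SPDE for stochastic SIR epidemic models with infection-age dependent infectivity. arXiv preprint, October 2024.
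20. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*. Springer, 1996.
21. A. B. Zotsa-Ngoufack, Functional central limit theorems for epidemic models with varying infectivity and waning immunity. arXiv:2311.02260.
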